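# Zeros of Dirichlet $L$-functions – Beyond the Two-Point Correlation Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive joint $n$-point correlations of the zeros of Dirichlet $L$-functions from conjectures of Hardy–Littlewood type, without assuming the Riemann hypothesis. They agree with those of independent GUE spectra beyond the Fourier support of Rudnick and Sarnak. A square-root error term for products of primes doubles that support for every $n$. We also find the leading correlation between two different $L$-functions of equal conductor, which is of order $(\log T)^{-2}$. Finally, under the generalized Riemann hypothesis and an averaged prime-pair conjecture, we prove the two-point law predicted by Bogomolny and Leboeuf for Epstein's zeta function.

## 1 Introduction

The levels of a chaotic quantum system without time-reversal symmetry are expected to fluctuate like eigenvalues of the Gaussian unitary ensemble (GUE), and levels of different symmetry classes to be independent. Zeros of Dirichlet $L$-functions should do the same, with primitive characters as symmetry classes. At unit mean spacing, the predicted joint density of $n$ zeros belonging to $\chi_1,\dots,\chi_n$ is

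$$R_n(x)=\det\left[\delta_{\chi_i\chi_j}\,\frac{\sin\pi(x_i-x_j)}{\pi(x_i-x_j)}\right]_{i,j\le n}.\tag{1.1}$$

For $n=2$ and $\zeta(s)$ this is Montgomery's conjecture [1]. Bogomolny and Leboeuf [2] obtained the case $n=2$ for all characters by a formal calculation based on the Hardy–Littlewood conjecture. Bogomolny and Keating treated general $n$ for $\zeta(s)$ [3], and lower-order terms for one character [4], also heuristically. Conrey and Snaith [5] deduced all correlations from the ratios conjecture, which is a hypothesis on $\zeta(s)$ itself.

Rigorous results restrict the Fourier support of the test function. Rudnick and Sarnak [6] reached $\sum|\xi_j|<2$, and Liu and Ye [7] treated products of $L$-functions. Chandee and Lee [8] reached $\sum|\xi_j|<4$ by averaging over characters and moduli, under the generalized Riemann hypothesis (GRH).

For a single $L$-function, conjectures on primes have been used as follows. Goldston and Gonek [9] obtained the two-point function of $\zeta(s)$ for $|\xi|<2$. Fazzari and Gerspach [10] did the same, in a smaller range, after twisting by one prime power; their twisted $n$-point theorem [11] stays within the range of [6]. Conrey and Keating [12] matched coefficient correlations with the "one-swap" terms of the ratios conjecture.

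Our purpose is to pass rigorously from conjectures on primes to (1.1), beyond the range of [6], for all $n$ and all characters. Section 2 fixes notation. In Section 3 we prove (1.1) in three ranges, one for each of three hypotheses. In their square-root forms the hypotheses give:

- for the equation $ap-bp'=h$, a region extending $|\xi|<2$ to every $n$;
- for the same equation averaged over $h$, two unrestricted frequencies, with the others of total size less than $1$;
- for products of primes, the whole region $\sum|\xi_j|<4$.

We then find the term by which the independence asserted in [2] fails at finite height. Section 4 treats Epstein's zeta function. All these results are conditional.

## 2 Dirichlet $L$-functions

Characters are fixed and primitive, and the trivial one is allowed. We write the non-trivial zeros of $L(s,\chi)$ as $\frac12+i\gamma$, with $\gamma$ possibly complex, and list them with multiplicity. Put $\ell=\log T$, $e(x)=e^{2\pi ix}$ and $x_+=\max(x,0)$. *Negligible* means $O(T^{-A})$ for every $A$.

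A test function is $f(x)=\int\hat f(\xi)e(x\xi)\,d\xi$ with $\hat f\in C_c^\infty(\mathbb R)$. For $T\le t\le2T$, the explicit formula [6, Prop. 2.1] splits

$$N_\chi(f)=\sum_\gamma f\!\left(\frac{(\gamma-t)\ell}{2\pi}\right)$$

into a negligible polar term and

$$N^{\rm av}_\chi(f)=\frac1\ell\int f(x)\left[\log\frac{q_\chi}{\pi}+\operatorname{Re}\frac{\Gamma'}{\Gamma}\Big(\frac{2-\chi(-1)}4+\frac{it}2+\frac{i\pi x}{\ell}\Big)\right]dx,$$

$$N^{\rm osc}_\chi(f)=-\frac1\ell\sum_{\pm}\sum_m\frac{\Lambda(m)\chi^\pm(m)}{m^{1/2\pm it}}\,\hat f\Big(\pm\frac{\log m}\ell\Big).\tag{2.1}$$

Here $q_\chi$ is the conductor, $\chi^+=\chi$ and $\chi^-=\bar\chi$.

We average over $t=Tu$ with a weight $W\in C_c^\infty((1,2))$, where $W\ge0$ and $\int W=1$:

$$\langle G\rangle=\int G(Tu)W(u)\,du,\qquad \langle y^{it}\rangle=K(T\log y),\qquad K(z)=\int W(u)e^{iuz}du.$$

By Stirling's formula, $N_\chi^{\rm av}(f)\to\hat f(0)$ in $C^\infty$ as a function of $u$. The estimates of Section 3 are linear in $W$ and uniform on bounded sets of smooth weights. Factors $N^{\rm av}$ can therefore be absorbed into $W$.

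## 3 The $n$-point correlation functions

Let $\chi_1,\dots,\chi_n$ be characters, not necessarily distinct. Let $\hat f_j$ be supported in $(-s_j,s_j)$, with $s_1\ge\dots\ge s_n$, and put

$$s=s_1+\dots+s_n,\qquad\tau=s_3+\dots+s_n.$$

We want to prove

$$\Big\langle{\sum_{\gamma_1,\dots,\gamma_n}}^{\!\!*}\ \prod_j f_j\Big(\frac{(\gamma_j-t)\ell}{2\pi}\Big)\Big\rangle\longrightarrow\int\prod_jf_j(x_j)\,R_n(x)\,dx.\tag{3.1}$$

Here $\gamma_j$ belongs to $L(s,\chi_j)$, and the star means that no entry of a list of zeros is used twice. For $\frac12\le\theta<1$ and $0<\eta\le\frac12$ we consider the ranges

$$\text{(i)}\ \ \tfrac12\theta s+(1-\theta)\tau\le1,\qquad\text{(ii)}\ \ \tau\le2\eta,\qquad\text{(iii)}\ \ s\le2/\theta.$$

Decreasing the $s_j$ slightly makes these inequalities strict. Each range is preserved when an index is deleted or two test functions are multiplied. By inclusion–exclusion, it is thus enough to show that $\langle\prod N^{\rm osc}_{\chi_j}(f_j)\rangle$ tends to the corresponding centred moment of independent sine processes, one for each character.

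Choosing the signs in (2.1) splits the indices into sets $J_+$ and $J_-$. With $M_\pm=\prod_{J_\pm}m_j$,

$$\Big\langle\prod_jN^{\rm osc}_{\chi_j}(f_j)\Big\rangle=\frac{(-1)^n}{\ell^n}\sum_{J_\pm}\sum_{m}K\Big(T\log\frac{M_-}{M_+}\Big)\prod_j\frac{\Lambda(m_j)\chi_j^\pm(m_j)}{\sqrt{m_j}}\hat f_j\Big(\pm\frac{\log m_j}\ell\Big).\tag{3.2}$$

**The diagonal part.** We use two facts about sums over primes. First, for a character $\lambda$, primitive or not,

$$\sum_{p\le y}\frac{\lambda(p)\log p}{p}=\delta_\lambda\log y+O(1),\tag{3.3}$$

where $\delta_\lambda$ is $1$ if $\lambda$ is principal and $0$ otherwise. Second, if a prime carries a weight $p^{-k}$ with $k\ge2$, its sum converges and we lose a power of $\ell$.

When $M_+=M_-$, it follows that only pairs $m_i=m_j=p$, with $i\in J_+$ and $j\in J_-$, survive. The diagonal part tends to $\mathcal W(\{1,\dots,n\})$, where

$$\mathcal W(U)=\sum_{\text{pairings of }U}\ \prod_{\{i,j\}}\delta_{\chi_i\chi_j}\int|\xi|\hat f_i(\xi)\hat f_j(-\xi)\,d\xi,\qquad\mathcal W(\emptyset)=1.$$

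**The hypotheses.** The other terms have $M_+-M_-=h\ne0$. For two characters $\chi,\psi$, the singular series of the equation $am-bm'=h$ is

$$\mathfrak S(a,b,h)=\lim_{Q=\nu!\to\infty}\frac{Q}{\varphi(Q)^2}\sum_{\substack{x,y\in(\mathbb Z/Q)^\times\\ ax-by\equiv h}}\chi(x)\bar\psi(y).$$

If $g=(a,b)$, it vanishes unless $g\mid h$, and then equals $g\,\mathfrak S(a/g,b/g,h/g)$.

Below, $V$ ranges over a bounded set of smooth weights supported in a fixed compact subset of $(0,\infty)^2$ or $(0,\infty)^n$. Implied constants may depend on that set, on the characters and on $\varepsilon$. Put

$$E(a,b,h;V)=\sum_{am-bm'=h}\Lambda(m)\Lambda(m')\chi(m)\bar\psi(m')V\Big(\frac{am}X,\frac{bm'}X\Big)-\frac{\mathfrak S(a,b,h)}{ab}\int V\Big(\frac xX,\frac{x-h}X\Big)dx.$$

**(H1)** *For coprime $a,b$ with $ab\le X$, and for $h\neq0$, we have $E(a,b,h;V)\ll(X/ab)^\theta X^\varepsilon$.*

This is Conjecture D of Hardy and Littlewood [13], in progressions and with a uniform error term. The expected exponent is $\theta=\frac12$.

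**(H2)** *Let $V_T(x,x')=V(x,x')K(T\log(x'/x))$. For each fixed $A$, for $X\le T^A$, and for coprime $a,b$ with $ab\le T^{2\eta}$,*

$$\sum_{h\ne0}E(a,b,h;V_T)\ll X(ab)^{-1/2}\,T^{-\eta+\varepsilon},$$

*uniformly for $W$ in bounded sets.*

For $\eta=\frac12$ the bound is the square root of the number of terms. The case $a=b=1$ is implicit in the averaging over $h$ done in [2]. It is close in strength to the two-point conjecture itself (cf. [14]).

For the third hypothesis, take non-empty $J_\pm$ and sizes $X_j\ge1$ with $X=\prod_{J_+}X_j\asymp\prod_{J_-}X_j$. Let

$$C(h)=\sum_{M_+-M_-=h}V\Big(\frac{m_1}{X_1},\dots,\frac{m_n}{X_n}\Big)\prod_j\Lambda(m_j)\chi_j^\pm(m_j).$$

Let $I$ be a set of indices meeting both $J_+$ and $J_-$. Freeze the variables outside $I$, and call their products on the two sides $a$ and $b$. The Hardy–Littlewood prediction in the remaining variables is

$$C_I(h)=\sum_{(m_j)_{j\notin I}}\ \prod_{j\notin I}\Lambda(m_j)\chi_j^\pm(m_j)\ \mathfrak S(a,b,h)\int V\,\delta(M_+-M_--h)\prod_{j\in I}dm_j.$$

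This applies when $\chi_j$ is a single character $\chi$ on $I\cap J_+$ and a single character $\psi$ on $I\cap J_-$. Otherwise the singular series vanishes by orthogonality, and $C_I(h)=0$.

**(H3)** *For $0<|h|\le X^{1-\theta}$, we have $C(h)=\sum_I(-1)^{|I|}C_I(h)+O(X^{\theta+\varepsilon})$.*

To understand the signs, write each prime weight as a mean plus a fluctuation. The alternating sum collects, once each, the terms with at least one mean on each side. In every other term one side consists only of fluctuations, and their product should have size $X^{1/2}$. This is a localized conjecture of the type used in [12]. For $n=2$ it is the usual prime-pair conjecture.

**The off-diagonal part.** Cut (3.2) smoothly into $O(\ell^n)$ dyadic boxes $m_j\asymp X_j$. Up to negligible terms, we need only boxes with $\prod_{J_+}X_j\asymp\prod_{J_-}X_j\asymp X\ll T^{s/2}$, and only $|h|\le XT^{\varepsilon-1}$.

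In such a box the weight is $X^{-1}$ times an admissible $V$, times $K$. For fixed $h$, the factor $K(T\log(1-h/M_+))$ has bounded derivatives in $\log M_+$. It can therefore be included in $V$ when we use (H1) or (H3).

In range (iii), assuming (H3), we replace $C(h)$ by $\sum_I(-1)^{|I|}C_I(h)$. The cost per box is $O(T^{\varepsilon-1}X^{\theta+\varepsilon})$.

In ranges (i) and (ii) we have $s<2$ or $\tau<1$. If $s<2$, the off-diagonal part is negligible. Otherwise only boxes with $X\ge T^{1-\varepsilon}$ matter, and this forces the indices $1$ and $2$ to lie on opposite sides. We freeze $m_3,\dots,m_n$, whose product has size $X_0\ll T^\tau$, and replace $C(h)$ by $C_{\{1,2\}}(h)$. The cost per box is

$$\ll X_0T^{\varepsilon-1}(X/X_0)^\theta X^\varepsilon\ \ \text{under (H1)},\qquad\ll X_0^{1/2}T^{-\eta+\varepsilon}\ \ \text{under (H2)}.$$

When $g=(a,b)>1$ we first divide the equation by $g$, which does not increase either bound. In all three ranges the total cost is $O(T^{-\varepsilon})$, for $\varepsilon$ small.

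It remains to sum $C_I(h)$ over $h$. Regard all the characters as characters to one modulus $q$, and introduce the truncated von Mangoldt function

$$\Lambda_H(r)=\sum_{d\mid r}\mu(d)\Big(\log\frac Hd\Big)_+.$$

Let $a,b$ be coprime, with a bounded number of distinct prime factors. Let $G$, $G'$ and $G''$ be $O((1+|z|)^{-2})$. In Appendix A we prove that, uniformly in $a$, $b$ and $H>0$,

$$\sum_{h\ne0}\mathfrak S(a,b,h)\,G\Big(\frac hH\Big)=\mathfrak m\,H\!\int G-\delta_{\chi\psi}\,\bar\chi(a)\chi(b)\,\Lambda_H(ab)\,G(0)+O(1).\tag{3.4}$$

The constant $\mathfrak m\ll1$ does not depend on $G$ or $H$.

In $C_I(h)$, use the delta function to eliminate one variable of $I\cap J_-$, and fix the others. Within a box, the integrand is then a multiple of $G(hT/M_+)$, with $G$ as above. Write $a=ga'$ and $b=gb'$, and apply (3.4) to $a',b'$ with $H=M_+/gT$.

The term containing $\mathfrak m$ integrates the delta function away. It leaves smooth integrals against $m_j^{\mp it}\,dm_j$, which are negligible. For the other terms, observe that at $h=0$

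$$\prod_jm_j^{-1/2}\,\delta(M_+-M_-)\prod_Idm_j=\frac1{ab}\,\delta\Big(\log\frac{M_+}{M_-}\Big)\prod_Id\log m_j.$$

After summing over the boxes, the contribution of $C_I$ to (3.2) is therefore

$$-\frac{(-1)^n}{\ell^n}\sum_{(m_j)_{j\notin I}}\frac g{ab}\prod_{j\notin I}\Lambda(m_j)\chi^\pm_j(m_j)\int\Big[\delta_{\chi\psi}\bar\chi(a')\chi(b')\Lambda_{M_+/gT}(a'b')\prod_j\hat f_j+O(1)\Big]\delta\Big(\log\frac{M_+}{M_-}\Big)\prod_Id\log m_j.\tag{3.5}$$

All the $\log m_j$ here are $O(\ell)$.

A prime with exponents $\alpha$ in $a$ and $\beta$ in $b$ contributes $p^{-\max(\alpha,\beta)}$ to $g/ab$. The sum over frozen variables therefore has total mass $O(\ell^{n-|I|})$. The integral is over a region of volume $O(\ell^{|I|-1})$. Hence the $O(1)$ contributes $O(1/\ell)$.

In the main term, the two facts used for the diagonal leave two kinds of frozen primes:

- A prime occurring once on each side cancels from $a'b'$ and gives a factor of $\mathcal W$.
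- A prime occurring in only one variable $m_j$ carries $\chi_j\bar\chi$ or its conjugate. By (3.3) it survives only if $\chi_j=\chi$, and its sum becomes an integral.

Let $U$ consist of $I$ and the indices of the second kind. Put $\xi_j=\pm\log m_j/\ell$ and $\sigma=\frac12\sum_U|\xi_j|$. Then $\sum_U\xi_j=0$, $M_+/g=T^\sigma$, and

$$\frac1\ell\Lambda_{M_+/gT}(a'b')=\sum_{S\subset U\setminus I}(-1)^{|S|}\Big(\sigma-1-\sum_S|\xi_j|\Big)_+.\tag{3.6}$$

In range (iii) we must sum over $I$ with the sign $(-1)^{|I|}$. If a term of (3.6) is non-zero, then $U\setminus S$ meets both $J_+$ and $J_-$. The sum of $(-1)^{|I|}$ over admissible $I\subset U\setminus S$ is then $(-1)(-1)=1$. So each $S\subset U$ is counted once.

In ranges (i) and (ii) we have $I=\{1,2\}$ and $\tau<1$. A set $S$ meeting $\{1,2\}$ gives zero, because $\sigma-\sum_S|\xi_j|\le\tau$. Also $\sigma\le\tau$ unless $U$ contains both $1$ and $2$ with opposite signs. We may therefore again sum over all $U$ and all $S\subset U$.

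Since $n-|U|$ is even, in every case we obtain

$$\Big\langle\prod_jN^{\rm osc}_{\chi_j}(f_j)\Big\rangle\longrightarrow\mathcal W(\{1,\dots,n\})+\sum_U\mathcal W(U^c)\int\delta\Big(\sum_U\xi_j\Big)\,\Omega(\xi_U)\prod_U\hat f_j(\xi_j)\,d\xi_j.\tag{3.7}$$

Here $U$ runs over the sets of at least two indices on which $\chi_j$ is constant, and

$$\Omega(\xi_U)=-(-1)^{|U|}\sum_{S\subset U}(-1)^{|S|}\Big(\sigma-1-\sum_S|\xi_j|\Big)_+.$$

**Comparison with random matrices.** In all our ranges $s<4$ or $\tau<1$. Consequently,

$$\text{there are no four disjoint sets of indices }A\text{ with }\Big|\sum_A\xi_j\Big|\ge1.\tag{3.8}$$

In Appendix B we show that, under (3.8), the joint cumulant of order $|U|\ge2$ of the sine process has Fourier kernel

$$\kappa(\xi_U)=\sigma\,\mathbf 1_{|U|=2}+\Omega(\xi_U).\tag{3.9}$$

Cumulants that mix independent processes vanish. A centred moment is a sum, over partitions of the indices into blocks of size at least two, of products of cumulants. A block with $\Omega\ne0$ has $\sigma>1$, so its positive and negative parts are two sets of the kind in (3.8). At most one block can therefore contribute $\Omega$, and the moment equals the right side of (3.7). We have proved the following.

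**Theorem 1.** *Formula (3.1) holds in range* (i) *under* (H1), *in range* (ii) *under* (H2), *and in range* (iii) *under* (H3). *No assumption on the location of the zeros is needed.*

For $n=2$, range (ii) imposes no restriction and gives the result of [2]. For $n=4$ and $\theta=\frac12$, range (iii) allows every $\hat f_j$ to be supported in $(-1,1)$. The pair statistics of two different $L$-functions are then uncorrelated throughout the band in which the GUE form factor varies.

**Corrections to independence.** Let $\chi\ne\psi$ have the same conductor $q$. Write $\lambda=\chi\bar\psi$, and let $\mathfrak g$ denote the Gauss sum. Define

$$D=\sum_m\frac{\Lambda(m)^2\lambda(m)}m,\qquad\mathcal C=\frac{q\,\lambda(-1)\,\mathfrak g(\chi)\overline{\mathfrak g(\psi)}}{\varphi(q)^2}\,|L(1,\lambda)|^2\prod_{p\nmid q}\Big(1-\frac{(1-\lambda(p))^2}{(p-1)^2}\Big).$$

Assume (H1), and take $n=2$, $s\le2/\theta$ and $J_+=\{1\}$ in (3.2). After multiplication by $\ell^2$, the diagonal part tends to $D\hat f_1(0)\hat f_2(0)$, by partial summation.

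In the off-diagonal part we may replace $K(T\log(1-h/x))$ by $K(-Th/x)$ and put $h=0$ in the other weights. This costs $O(X/T^2)$ per box, which is admissible because $s<4$. With $H=x/T$, we are left with

$$\int_0^\infty\hat f_1\Big(1+\frac{\log H}\ell\Big)\hat f_2\Big(-1-\frac{\log H}\ell\Big)\Sigma(H)\frac{dH}H,\qquad\Sigma(H)=\sum_{h\ne0}\mathfrak S(1,1,h)K\Big(-\frac hH\Big).$$

Appendix A shows that

$$\Sigma(H)\ll\min(H,H^{-1/4}),\qquad\int_0^\infty\Sigma(H)\frac{dH}H=\mathcal C.\tag{3.10}$$

The choice $J_+=\{2\}$ exchanges the two characters, which conjugates $D$ and $\mathcal C$. Dominated convergence gives the following.

**Theorem 2.** *Assume* (H1). *If $\chi\ne\psi$ have the same conductor and $s_1+s_2\le2/\theta$, then*

$$\ell^2\big\langle N^{\rm osc}_\chi(f_1)N_\psi^{\rm osc}(f_2)\big\rangle\to2\operatorname{Re}D\ \hat f_1(0)\hat f_2(0)+\mathcal C\,\hat f_1(1)\hat f_2(-1)+\bar{\mathcal C}\,\hat f_1(-1)\hat f_2(1).$$

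The first term is a diagonal effect of the kind studied in [15]. The other two are the analogue, for two characters, of the oscillating term in [4]. They describe a correlation whose period is one mean spacing and whose phase involves the ratio of the Gauss sums. Its amplitude $\mathcal C$ vanishes only if $\lambda(3)=-1$.

## 4 Epstein zeta function

Let $\mathcal X_1,\dots,\mathcal X_r$ be disjoint sets of $d$ characters each. Suppose that the products $L_j(s)=\prod_{\chi\in\mathcal X_j}L(s,\chi)$ have the same conductor and gamma factor. Let $F=\sum c_jL_j$, where the $c_j\neq0$ are such that the functions

$$Z_j(t)=e^{i\vartheta(t)}c_jL_j(\tfrac12+it)$$

are real for a common continuous phase $\vartheta$. Put $Z=\sum Z_j$. The function $F$ has $\mathcal N\sim dT\ell/2\pi$ zeros with $T<\operatorname{Im}s\le2T$ [16].

The example considered in [2] is

$$\sum_{(m,n)\ne(0,0)}(m^2+5n^2)^{-s}=\zeta(s)L(s,\chi_{-20})+L(s,\chi_{-4})L(s,\chi_5).$$

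Every positive binary form of fundamental discriminant with one class per genus gives such an $F$, with $d=2$. The Davenport–Heilbronn function is an example with $d=1$.

Bombieri and Hejhal [16] showed that one term of $F$ usually dominates the others, and we use their sign-change argument. The two-point law needs more than this: the choice of the dominant term must not bias the spacings of its zeros. We obtain that from (3.4). Throughout this section we assume GRH for the characters involved, and (H2) for some $\eta>0$.

**Independence from small primes.** Let $Q=N_\chi(f_1)N_\psi(f_2)$ or $Q=N_\chi(f_1)$. For coprime $a,b$ with a bounded number of prime factors and $1<ab\le T^\eta$, we claim that

$$\langle Q\,(b/a)^{it}\rangle\ll\frac{\log ab}{\ell\sqrt{ab}}+T^{-\eta/2}.\tag{4.1}$$

The diagonal terms force each variable to be a power of a prime dividing $ab$, and they satisfy this bound. Off-diagonal terms are non-negligible only when two factors $N^{\rm osc}$ have opposite signs. We evaluate them by (H2) and (3.4), exactly as in (3.5). Since $ab>1$, we have $\sum_{d\mid ab}\mu(d)=0$, and so $\Lambda_H(ab)\ll\log ab$. This proves (4.1).

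Put $\omega=\exp\sqrt{\log\ell}$, $y=T^{1/\omega}$ and

$$P_\chi(t)=\operatorname{Re}\sum_{p\le y}\chi(p)p^{-1/2-it}.$$

A product of $k$ such polynomials has the form $\sum c(a,b)(b/a)^{it}$, with $(a,b)=1$ and $ab\le y^k$. Its coefficients satisfy $\sum|c(a,b)|(ab)^{-1/2}\ll(\log\ell)^k$ and $\sum|c(a,b)|\le T^{o(1)}$. By (4.1),

$$\Big\langle Q\prod P_\chi\Big\rangle=\langle Q\rangle\,c(1,1)+O\big((\log\ell)^k/\omega\big).$$

By (3.3), $c(1,1)/(\frac12\log\ell)^{k/2}$ tends to the corresponding moment of independent standard Gaussians.

Take $f_1,f_2\ge0$, so that $Q\ge0$ by GRH. The method of moments shows that the variables $P_\chi/\sqrt{\frac12\log\ell}$ are asymptotically independent Gaussians, both with and without the weight $Q$. Let $j(t)$ be the index $j$ for which $P_j=\sum_{\mathcal X_j}P_\chi$ is largest. Then

$$\langle Q\,\mathbf 1_{j(t)=j}\rangle\to r^{-1}\lim\langle Q\rangle.\tag{4.2}$$

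The limit on the right is given by Theorem 1(ii).

Fix a test function $f>0$, and apply (4.2) to functions $f(x)(1+\cos(\xi x+c))$. By Lévy's continuity theorem, (4.2) extends to all continuous compactly supported functions of one or two rescaled zeros.

**The zeros of the dominant term.** Let $\mathcal Z$ be the multiset of those $\gamma\in(T,2T]$ that are zeros of $Z_{j(\gamma)}$.

Outside a set of $t$ of measure $o(T)$, the two largest $P_j$ differ by more than $(\log\ell)^{1/3}$. The root mean square of $P'_\chi$ is $O(\ell/\omega)$. Hence, for fixed $R$, the index $j(\cdot)$ is constant on $[t-R/\ell,t+R/\ell]$ outside a set of measure $o(T)$.

The number of zeros of $\prod L_j$ in this interval has bounded fourth moment. This follows from Theorem 1 with $s<2$, applied to a non-negative majorant. The exceptional $t$ therefore contribute $o(1)$ to the mean number of points or pairs.

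We now sum (4.2) over $j$ and let $W$ approximate the indicator of $(1,2)$. This gives $|\mathcal Z|\sim\mathcal N$ and, for continuous compactly supported $\phi$,

$$\frac1{\mathcal N}{\sum_{\gamma,\gamma'\in\mathcal Z}}^{\!*}\ \phi\Big(\frac{(\gamma-\gamma')d\,\ell}{2\pi}\Big)\longrightarrow\int\phi(x)\left[1-\frac1d\Big(\frac{\sin(\pi x/d)}{\pi x/d}\Big)^2\right]dx.\tag{4.3}$$

**Passing to the zeros of $F$.** Under GRH, Soundararajan's inequality [17] with $x=T^{1/2}$ states that

$$\log|L(\tfrac12+it,\chi)|\le\operatorname{Re}\sum_{2\le m\le x}\frac{\Lambda(m)\chi(m)}{m^{1/2+1/\log x+it}\log m}\,\frac{\log(x/m)}{\log x}+O(1).$$

On $[T,2T]$ the Dirichlet polynomial has mean $o(1)$, and so does the left side, by Littlewood's lemma. Their difference is bounded on one side, so it has mean modulus $O(1)$. The polynomial differs from $P_\chi$ by $O(\sqrt{\log\omega})$ in root mean square.

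Thus $\log|L|-P_\chi$ has mean modulus $O((\log\ell)^{1/4})$, which is smaller than the gap $(\log\ell)^{1/3}$. It follows that $Z(t)$ and $Z_{j(t)}(t)$ have the same sign outside a set of measure $o(T)$.

Fix $\delta>0$, and call $\gamma\in\mathcal Z$ *isolated* if no other member of $\mathcal Z$ lies within $2\delta/\ell$. By (4.3), all but $(O(\delta)+o(1))\mathcal N$ members are isolated.

Suppose that $\gamma$ is isolated and that $Z$ has no zero within $\delta/\ell$ of it. Then every $t\in(\gamma-\delta/\ell,\gamma)$ is exceptional: either $j(\cdot)$ varies on $[t,t+\delta/\ell]$, or the signs disagree at an endpoint. For otherwise the single simple zero of $Z_{j(\gamma)}$ in that interval would force $Z$ to change sign. The intervals $(\gamma-\delta/\ell,\gamma)$ are disjoint, so there are only $o(\mathcal N)$ such $\gamma$.

Letting $\delta\to0$ slowly, we match all but $o(\mathcal N)$ members of $\mathcal Z$ with distinct zeros of $Z$ at distance $o(1/\ell)$. Since $\mathcal N$ counts multiplicities, all but $o(\mathcal N)$ of these zeros are simple. By Cauchy's inequality and the moment bound, the deletions and displacements do not alter (4.3).

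**Theorem 3.** *Assume GRH and* (H2) *for some $\eta>0$. After removing $o(\mathcal N)$ of the zeros of $F$ with $T<\operatorname{Im}s\le2T$, the rest are simple, lie on the critical line, and satisfy* (4.3).

For $m^2+5n^2$ this is the law of two superposed independent GUE spectra, as suggested in [2]. For the Davenport–Heilbronn function it is the GUE law.

## 5 Concluding Remarks

At leading order, the arithmetic enters only through (3.4). Its factor $\delta_{\chi\psi}$ gives independence, and the divisor sum $\Lambda_H$ gives the correction $\Omega$ to Gaussian cumulants. When $ab$ is prime, $\Lambda_H(ab)$ reproduces the main term found in [10].

We have not obtained (1.1) for unrestricted test functions when $n\ge3$. For $n=3$, condition (3.8) always holds, so the only missing input is cancellation over $h$ in (H3). For $n\ge4$, the terms $\operatorname{Tr}\mathcal K^\nu$ with $\nu\ge2$ in Appendix B appear once (3.8) fails. The heuristics of [3] attribute these to several simultaneous equations between primes, which our hypotheses do not describe.

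Theorem 3 discards a set of zeros of density zero, and we have not excluded strong clustering within that set. Forms with several classes per genus involve cusp forms and would need different hypotheses.

## Appendix A

We prove (3.4) and (3.10). For trivial characters and $a=b=1$, the average (3.4) is classical [18].

Let $u$ be the product of the primes that divide $ab$ but not $q$. The singular series factors over primes. The primes dividing $q$ together give the $q$-periodic function

$$B(h)=\frac q{\varphi(q)^2}\sum_{\substack{x,y\in(\mathbb Z/q)^\times\\ax-by\equiv h}}\chi(x)\bar\psi(y),\qquad B(0)=\frac q{\varphi(q)}\,\delta_{\chi\psi}\,\bar\chi(a)\chi(b).$$

A prime $p\mid u$ gives $\frac p{p-1}\mathbf 1_{p\nmid h}$. Any other prime gives $p(p-2+\mathbf 1_{p\mid h})/(p-1)^2$. Hence

$$\mathfrak S(a,b,h)=B(h)\sum_{d\mid(h,u)}\mu(d)\sum_{k\mid h}w(k),\tag{A.1}$$

where $w\ge0$ is supported on integers prime to $uq$ and is defined by

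$$\sum_k\frac{w(k)}{k^z}=\frac u{\varphi(u)}\prod_{p\nmid uq}\frac{p(p-2)+p^{1-z}}{(p-1)^2}=\zeta(1+z)\,\mathcal U(z).$$

The Euler factor of $\mathcal U$ at $p\nmid uq$ is $(p(p-2)+2p^{-z}-p^{-2z})/(p-1)^2$. The Dirichlet series $\mathcal U$ thus converges absolutely at $z=-\frac14$, with a bound depending only on $q$ and the number of prime factors of $u$. Also $\mathcal U(0)=\varphi(q)/q$. By convolution,

$$\sum_{k\le Y}w(k)=\frac{\varphi(q)}q(\log Y)_++O(1).\tag{A.2}$$

In (A.1) write $h=dkv$, and put $Y=H/dk$. Let $\bar B_{dk}$ be the mean of $B(dkv)$ over $v$. Then

$$\sum_{v\ne0}B(dkv)\,G(v/Y)=\bar B_{dk}\,Y\!\int G-B(0)G(0)\mathbf 1_{Y\ge1}+O\big(\min(Y,Y^{-1})\big).$$

For $Y\ge1$ this is Poisson summation. For $Y<1$ it follows from the decay of $G$.

Multiply by $\mu(d)w(k)$ and sum. By (A.2), $w$ has bounded mass on dyadic intervals, so the errors total $O(1)$. The first term gives $\mathfrak mH\int G$, with $\mathfrak m=\sum\mu(d)w(k)\bar B_{dk}/dk$. The second, by (A.2) again, gives the term in $\Lambda_H(ab)$; both vanish if $(ab,q)>1$. This proves (3.4).

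Now let $a=b=1$, and let $\chi\ne\psi$ have conductor $q$. Then $B(0)=0$, and $B(kv)=\lambda(k)B(v)$ for $(k,q)=1$. Therefore

$$\Sigma(H)=\sum_kw(k)\lambda(k)\,G_0(H/k),\qquad G_0(Y)=\sum_vB(v)K(-v/Y).$$

Poisson summation and the evaluation of Gauss sums give

$$G_0(Y)=\frac{2\pi Y\,\mathfrak g(\chi)\overline{\mathfrak g(\psi)}}{\varphi(q)^2}\sum_{j\ge1}\bar\lambda(-j)\,W\Big(\frac{2\pi jY}q\Big).\tag{A.3}$$

So $G_0$ vanishes for $Y\ge q/\pi$. By its definition, it decays rapidly as $Y\to0$, together with its derivative. Since $\lambda$ is non-principal, the factorization through $\mathcal U$ gives $\sum_{k>Y}w(k)\lambda(k)\ll Y^{-1/4}$. Partial summation yields the bound in (3.10) for $H\ge1$. For $H<1$ the bound follows from the decay of $K$.

Finally, take Mellin transforms and pass to the limit at $0$:

$$\int_0^\infty\Sigma(H)\frac{dH}H=\Big(\sum_kw(k)\lambda(k)\Big)\int_0^\infty G_0(Y)\frac{dY}Y.$$

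The first factor is $L(1,\lambda)\prod_{p\nmid q}\big(1-(1-\lambda(p))^2/(p-1)^2\big)$. By (A.3) and analytic continuation of the Mellin transform, the second is $q\,\lambda(-1)\mathfrak g(\chi)\overline{\mathfrak g(\psi)}L(1,\bar\lambda)/\varphi(q)^2$. Their product is $\mathcal C$.

## Appendix B

We prove (3.9), taking $U=\{1,\dots,n\}$. That only "one-swap" terms survive for support below $4$ is known from [5]; we need the explicit form $\Omega$.

The joint cumulant of the statistics $\sum_xf_j(x)$ of the sine process is $\int\delta(\sum\xi_j)\,\kappa(\xi)\prod\hat f_j(\xi_j)\,d\xi$, where [19]

$$\kappa(\xi)=\sum_m\frac{(-1)^{m-1}}m\sum_{(A_1,\dots,A_m)}(1-\rho)_+.$$

The inner sum is over ordered partitions of the indices. The number $\rho$ is the difference between the largest and smallest of the sums of $\xi_j$ over $A_1\cup\dots\cup A_i$, for $0\le i\le m$.

For a Haar unitary $N\times N$ matrix $\mathsf U$ and integers with $\sum k_j=0$, the joint cumulant of the traces $\operatorname{Tr}\mathsf U^{k_j}$ is $N\kappa(k/N)$ [19]. Both sides of (3.9) are continuous, and (3.8) is an open condition. It therefore suffices to treat $\xi=k/N$ with all $k_j\ne0$.

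Let $v(z)=\sum_kv_kz^k$ be a Laurent polynomial with $v_0=0$, and let $v_\pm$ be its parts of positive and negative degree. The Borodin–Okounkov formula [20] states that

$$\mathbb E\,e^{\operatorname{Tr}v(\mathsf U)}=\exp\Big(\sum_{k\ge1}kv_kv_{-k}\Big)\det(1-\mathcal K),\qquad\mathcal K_{ij}=\sum_{l\ge1}\beta_{i+l}\,\beta'_{-j-l}\quad(i,j\ge N).$$

Here $\beta_k$ and $\beta'_k$ are the Laurent coefficients of $e^{v_--v_+}$ and $e^{v_+-v_-}$.

Take $v=\sum t_jz^{k_j}$, and extract the coefficient of $t_1\cdots t_n$ from the logarithm. The exponential factor gives $|k_1|\mathbf 1_{n=2}$. The determinant gives $-\sum_\nu\operatorname{Tr}\mathcal K^\nu/\nu$.

A term of $\operatorname{Tr}\mathcal K^\nu$ splits the indices into $2\nu$ disjoint sets, each with $|\sum k_j|>N$. By (3.8), only $\nu=1$ contributes, and

$$\operatorname{Tr}\mathcal K=\sum_k(k-N)_+\,\beta_k\beta'_{-k}.$$

Let $A$ be the set of indices assigned to $\beta$. Let $S$ consist of the negative indices in $A$ and the positive indices outside $A$. Then $S$ runs once over all subsets, the sign of the term is $(-1)^{n-|S|}$, and $\sum_Ak_j=N\sigma-\sum_S|k_j|$. The coefficient of $t_1\cdots t_n$ in $-\operatorname{Tr}\mathcal K$ is therefore $N\Omega(k/N)$, which proves (3.9).
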